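\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{{\rm i}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}

\title{Mapping supersymmetric quantum chains to free models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The semion ladder of Fendley and Schoutens and the particle-hole symmetric chain of Feher, de Gier, Nienhuis and Rusaczonek are known to be unitarily equivalent to each other. We map both to free models, for any length $L$ and arbitrary bond couplings. Our first map, a geometrically convergent product of gates, takes the supercharge to that of independent dimers and preserves both particle numbers. Our second map is a finite circuit of $O(L^2)$ Pauli rotations. It takes these chains, the Fendley--Pozsgay family and an infinite hierarchy of longer-range supersymmetric chains to Fendley's free fermions in disguise. This gives the exact spectrum of the whole hierarchy.
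\end{abstract}

\section{Introduction}

A lattice model has ${\cal N}=2$ supersymmetry when its Hamiltonian is $H=\{Q,Q^\dagger\}$ with $Q^2=0$. Many such chains have been found since the M$_1$ model of \cite{FSB03}, and two of them stand out for their exponentially large degeneracies. The Fendley--Schoutens (FS) model \cite{FS07} describes semions on a zig-zag ladder. With open ends it has the energies of free fermions, and its multiplicities are those of a gas of exclusons and zero-energy Cooper pairs. The model of Feher, de Gier, Nienhuis and Rusaczonek (FGNR) \cite{GFNR} does not conserve fermion number, but its domain walls behave in the same way.

Feher, Garbali, de Gier and Schoutens \cite{FGGS} explained this resemblance by a unitary map between the two supercharges, on an open chain of even length with uniform couplings. Their map relates one interacting model to another. It does not show why either has a free spectrum.

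Much has since been learned about such spectra. Fendley solved a chain of ``free fermions in disguise'' (FFD) \cite{F19}. His method was extended to longer range \cite{AP20} and to all frustration graphs without claws and even holes \cite{ECF21}. The FGNR chain has claws. Fendley and Pozsgay \cite{FP24} nevertheless placed it in a family with arbitrary couplings, for which they found the energies and ladder operators from a transfer matrix. Other models with claws appear in \cite{FVP25,REC26}, and a Yang--Baxter framework that includes periodic chains is given in \cite{ZPC26}. Most recently Pozsgay \cite{P26} diagonalised the FFD chain by an explicit circuit of quadratic size. That paper announces an extension to graphs without claws and even holes, a class which excludes the models considered here.

The purpose of this paper is to replace the equivalence of \cite{FGGS} by maps to free models.
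\begin{itemize}
\item In Section~\ref{sec:dimers} we map the FS and FGNR supercharges to a sum over independent dimers. Exclusons and Cooper pairs become the states of single dimers. This proves the degeneracy formula of \cite{FS07} for arbitrary couplings.
\item In Section~\ref{sec:ffd} we attach a supersymmetric model to every skew Young diagram and map it, with both supercharges, to the FFD chain by a finite circuit. Thus the Fendley--Pozsgay family is itself an FFD chain with other couplings. The same holds for a generalisation of that family to every interaction range, which we have not found in the literature. Together with \cite{P26}, this gives exact diagonalising circuits for all these models.
\end{itemize}

\section{Models}\label{sec:models}

All chains are open. The couplings $b_1,\dots,b_{L-1}$ are positive, and $b_j=0$ for $j\ge L$. The choice $b_j=1$ gives the models of \cite{FGGS}.

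\subsection{FS model definition}

Let $c_j$, $j=1,\dots,L$, be fermions with occupation numbers $n_j$. We identify the occupation basis with that of $L$ spins, with $\sigma_j^+$ raising $n_j$. Define
\[
\cO_k=\sum_{j\le k,\ j\ \rm odd}n_j,\qquad
\cE_k=\sum_{j\le k,\ j\ \rm even}n_j,\qquad
\cN_k=\cO_k+\cE_k .
\]
Bond $j$ joins the sites $j$ and $j+1$. Write $o(j)$ for its odd end and $e(j)$ for its even end, and put
\[
\tau_j=c^\dagger_{o(j)}c_{e(j)}=\sigma^+_{o(j)}\sigma^-_{e(j)} .
\]
In the convention of \cite[Sec.~3]{FGGS} the supercharge is
\begin{equation}\label{FS}
Q_{FS}^\dagger=\sum_{j=1}^{L-1}b_j\,\ii^{\,\cE_{j-1}-\cO_{j-1}}\,\tau_j .
\end{equation}
The Hamiltonian $\{Q_{FS},Q_{FS}^\dagger\}$ conserves the particle numbers $F_1=\cO_L$ and $F_2=\cE_L$ on the two legs.

\subsection{FGNR model definition}

Here we write $m_j$ for the occupation numbers and set $m_0=0$. The supercharge is
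\begin{equation}\label{FGNR}
Q_{FGNR}=\sum_{j=1}^{L-1}b_j(d_j^\dagger+e_j),\qquad
d_j^\dagger=(1-m_{j-1})c_j^\dagger(1-m_{j+1}),\qquad e_j=m_{j-1}c_jm_{j+1}.
\end{equation}
Let $\delta_j=m_{j-1}+m_j \bmod 2$ be the domain wall variables. As in \cite{FGGS} we relabel the basis by
\begin{equation}\label{relabel}
n_j=1-\delta_j\quad(j\ \text{odd}),\qquad n_j=\delta_j\quad(j\ \text{even}).
\end{equation}
This bijection defines $F_1$ and $F_2$ for the FGNR model.

\subsection{Staircase models}\label{sec:stair}

Let $\Gamma$ be a bipartite graph with vertices $x_1,\dots,x_m$ on one side and $y_1,\dots,y_n$ on the other. Each vertex stands for a Hermitian operator with square $1$ on a finite-dimensional space. Two of these generators \emph{commute} if they are adjacent and \emph{anticommute} otherwise. Given positive weights $a_i,b_j$, define
\begin{equation}\label{XY}
X=\sum_i a_ix_i,\qquad Y=\sum_j b_jy_j,\qquad
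H_\Gamma=\tfrac12\{X,Y\}=\sum_{x_i\sim y_j}a_ib_j\,x_iy_j .
\end{equation}
Since $X^2$ and $Y^2$ are scalars, the supercharges $X$ and $Y$ commute with $H_\Gamma$. We call the representation \emph{regular} if every nonempty product of distinct generators is traceless.

We call $\Gamma$ a \emph{staircase} if
\[
x_i\sim y_j\iff \ell_i\le j\le r_i
\]
for two nondecreasing sequences $\ell_i\le r_i$. The edges then fill a skew Young diagram, with the $x_i$ as rows and the $y_j$ as columns. There are two basic examples.

\paragraph{Paths.} Let $\Gamma$ be a path $z_0,\dots,z_M$ with weights $\mu_0,\dots,\mu_M$. The operators $h_k=z_{k-1}z_k$ and $h_l$ anticommute if $1\le|k-l|\le2$ and commute otherwise. So
\begin{equation}\label{FFD}
H_\Gamma=\sum_{k=1}^M g_kh_k,\qquad g_k=\mu_{k-1}\mu_k,
\end{equation}
is the FFD chain, and $X,Y$ are the two supercharges of \cite{F19}.

\paragraph{Bands.} Fix $p\ge1$, let $m=n$, and let $x_i\sim y_j$ when $|i-j|\le p$. Take $L=n+p$ sites, with $\gamma_j=c_j+c_j^\dagger$, $Z_j=1-2m_j$, and $Z_j=1$ for $j\le0$. The band is realised by
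\begin{equation}\label{band}
x_j=\gamma_j,\qquad y_j=\gamma_j\Omega_j,\qquad \Omega_j=\prod_{0<|i-j|\le p}Z_i .
\end{equation}
This representation is regular. Indeed, a product of generators has no diagonal entries unless it is proportional to a product of distinct $\Omega_j$. For the largest such $j$ the factor $Z_{j+p}$ occurs exactly once, so the trace vanishes.

Write $Z_{[k,l]}=Z_k\cdots Z_l$ and $\gamma_j=Z_{[1,j-1]}\sigma^x_j$. With $1\le i\le n$ throughout, the Hamiltonian is
\begin{multline}\label{Hp}
H_p=\sum_{j=1}^n b_j\Big(a_j\Omega_j
+\sum_{j-p\le i<j}a_i\,Z_{[j-p,i-1]}\sigma_i^x\sigma_j^xZ_{[j+1,j+p]}\\
+\sum_{j<i\le j+p}a_i\,Z_{[j-p,j-1]}\sigma_j^y\sigma_i^yZ_{[i+1,j+p]}\Big).
\end{multline}
Each term spans at most $2p+1$ sites. The frustration graph has claws for every $p$: the term $x_jy_{j+1}$ anticommutes with the four commuting terms $\Omega_{j-p},\Omega_j,\Omega_{j+1},\Omega_{j+p+1}$.

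The band with $p=1$ is the Fendley--Pozsgay model. In the notation of \cite{FP24}, take $X=\alpha_1+\beta_2+\alpha_3+\cdots$ and $Y=\beta_1+\alpha_2+\beta_3+\cdots$. For any $p$, the choice $a_j=b_j$ gives the Hermitian supercharge
\begin{equation}\label{Sp}
S_p=\frac{X+Y}2=\sum_{j=1}^n b_j\,\gamma_j\,\frac{1+\Omega_j}2 .
\end{equation}
It flips a site when its $2p$ neighbours hold an even number of fermions. Since $S_1=Q_{FGNR}+Q_{FGNR}^\dagger$, the Hamiltonian $S_p^2$ is a range-$p$ version of the FGNR chain.

\section{Mapping to decoupled dimers}\label{sec:dimers}

Let $J(b)$ be the symmetric tridiagonal $L\times L$ matrix with zero diagonal and $J_{j,j+1}=b_j$. Its spectrum is simple and symmetric about zero. It therefore has $N=\lfloor L/2\rfloor$ positive eigenvalues $s_1>\dots>s_N$.

\begin{theorem}\label{thm1}
Let $Q$ be $Q_{FS}$ or $Q_{FGNR}$, with $L\ge2$ and arbitrary positive couplings. The unitary $T$ constructed below commutes with $F_1$ and $F_2$ and satisfies
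\begin{equation}\label{dimer}
TQ^\dagger T^\dagger=\sum_{k=1}^N s_kq_k,\qquad
q_k=(-1)^{\cO_{2k-2}}\sigma^+_{2k-1}\sigma^-_{2k}.
\end{equation}
\end{theorem}

The map is built from three transformations. The first, $G$, makes the odd sites fermions and the even sites spins. The second, $R$, is a free-fermion rotation of the odd sites. The third, $D\Pi$, exchanges the roles of the two legs. We then alternate the last two.

\subsection{Transformation $G$}\label{sec:G}

Our reference supercharge is
\begin{equation}\label{ref}
\cQ(b)=\sum_j b_j(-1)^{\cO_{j-1}}\tau_j .
\end{equation}

\begin{lemma}\label{gauge}
For any phases $\varphi_j(k)$ there is a diagonal unitary $G$ such that $G\tau_jG^\dagger=\varphi_j(\cN_{j-1})\tau_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $G$ multiply the state with particles at $\xi_1<\xi_2<\cdots$ by $\prod_r\chi_r(\xi_r)$. The operator $\tau_j$ moves the particle of rank $r=\cN_{j-1}+1$ and changes no rank. So we need $\chi_r(o(j))=\varphi_j(r-1)\chi_r(e(j))$. This is solved site by site, starting from $\chi_r(1)=1$.
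\end{proof}

For the FS model, $\ii^{\,\cE-\cO}=\ii^{\,\cN}(-1)^{\cO}$. Hence $Q_{FS}^\dagger=G\cQ G^\dagger$ with $\varphi_j(k)=\ii^k$.

For the FGNR model, $d_j+e_j^\dagger$ acts only when $\delta_j=\delta_{j+1}=1$, and it sets both to zero. By \eqref{relabel} it equals $\tau_j$ times the sign $(-1)^{m_1+\dots+m_{j-1}}$. Modulo $2$, this exponent is the sum of the $\delta_i$ with $i<j$ and $j-i$ odd. That sum is $\cE_{j-1}$ for odd $j$ and $j/2-\cO_{j-1}$ for even $j$. Hence $Q_{FGNR}^\dagger=G\cQ G^\dagger$ with $\varphi_j(k)=(-1)^k$ for odd $j$ and $\varphi_j(k)=(-1)^{j/2}$ for even $j$.

This recovers the equivalence of \cite{FGGS}, now for any $L$ and $b$. In both cases $\arg\varphi_j(k)$ is affine in $k$, so $G$ is the exponential of a quadratic polynomial in the $n_j$. It is thus a product of $O(L^2)$ one- and two-site phase gates.

\subsection{Transformation $R$}

The operators $f_k=(-1)^{\cO_{2k-2}}\sigma^-_{2k-1}$ are canonical fermions, and they commute with the spins on the even sites. In these variables
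\begin{equation}\label{koszul}
\cQ(b)=\sum_{k=1}^N\big(b_{2k-1}f_k^\dagger+b_{2k}f_{k+1}^\dagger\big)\sigma^-_{2k}.
\end{equation}
This is linear in the fermions, so we can rotate them without touching the spins. Put $\eta_1=b_1$ and define, for $k=1,\dots,N$,
\begin{equation}\label{qd}
b'_{2k-1}=\sqrt{\eta_k^2+b_{2k}^2},\quad
\tan\theta_k=\frac{b_{2k}}{\eta_k},\quad
b'_{2k}=b_{2k+1}\sin\theta_k,\quad
\eta_{k+1}=b_{2k+1}\cos\theta_k,
\end{equation}
with $0\le\theta_k<\pi/2$. Then $b'_1,\dots,b'_{2N-1}$ are positive and $b'_{2N}=0$. This recursion is Rutishauser's qd step \cite{R54}, in the form used by the zero-shift QR algorithm \cite{DK90}.

The two-site gate $R_k=\exp\big(\theta_k(f_k^\dagger f_{k+1}-f_{k+1}^\dagger f_k)\big)$ acts by conjugation as
\[
\eta_kf_k^\dagger+b_{2k}f_{k+1}^\dagger\mapsto b'_{2k-1}f_k^\dagger,\qquad
b_{2k+1}f_{k+1}^\dagger\mapsto b'_{2k}f_k^\dagger+\eta_{k+1}f_{k+1}^\dagger .
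\]
For even $L$ we have $\theta_N=0$ and put $R_N=1$. Applying $R=R_N\cdots R_1$ one gate at a time gives
\begin{equation}\label{afterR}
R\,\cQ(b)R^\dagger=\sum_{k=1}^N\big(b'_{2k-2}f_{k-1}^\dagger+b'_{2k-1}f_k^\dagger\big)\sigma^-_{2k},\qquad b_0'=0 .
\end{equation}
For odd $L$ the last site has dropped out. It is a spectator from now on.

\subsection{Transformation $D\Pi$}

Let $\Pi$ swap the spins $2k-1$ and $2k$ for all $k\le N$. It turns \eqref{afterR} into
\[
\sum_j b'_j(-1)^{\cE_{j-1}}\tau_j^\dagger .
\]
The signs now count particles on the even leg. The diagonal involution
\[
D=(-1)^{\sum_{k\le N}n_{2k-1}\cN_{2k-2}}
\]
moves them back to the odd leg: as in Lemma~\ref{gauge}, $D\tau_jD=(-1)^{\cN_{j-1}}\tau_j$ for $j<2N$. Therefore the sweep $V(b)=D\Pi R$ satisfies
\begin{equation}\label{step}
V(b)\,\cQ(b)\,V(b)^\dagger=\cQ(b')^\dagger .
\end{equation}
A sweep conserves the total particle number and exchanges the two legs. A product of an even number of successive sweeps commutes with $F_1$ and $F_2$. For odd $L$ this includes the spectator, which is counted in $F_1$ throughout.

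\subsection{Iteration}

Let $b^{(0)}=b$ and $b^{(t+1)}=(b^{(t)})'$. On one-particle states $\cQ+\cQ^\dagger$ is the matrix $J$, so by \eqref{step} all $J(b^{(t)})$ have the same eigenvalues.

From \eqref{qd} we have $b'^2_{2k-2}+b'^2_{2k-1}=b^2_{2k-1}+b^2_{2k}$, and hence
\[
\sum_{j\le 2k-1}b_j'^2=\sum_{j\le2k-1}b_j^2+b_{2k}^2 .
\]
The case $k=N$ shows that $\sum_jb_j^2$ is conserved. For each $k$ the partial sums are thus increasing and bounded, so they converge. It follows that $b^{(t)}_{2k}\to0$ and that $b^{(t)}_{2k-1}$ has a limit $\beta_k$.

The limiting matrix $J$ splits into $2\times2$ blocks, with one extra zero for odd $L$. So the $\beta_k$ are the $s_k$ in some order. For $k<N$,
\[
\frac{b_{2k}^{(t+1)}}{b_{2k}^{(t)}}=\frac{b_{2k+1}^{(t)}}{b_{2k-1}^{(t+1)}}\longrightarrow\frac{\beta_{k+1}}{\beta_k}.
\]
A positive sequence tending to zero cannot have a limiting ratio above $1$. Hence $\beta_k=s_k$. Moreover $b_{2k}^{(t)}$ and $\theta_k^{(t)}$ are $O(\varrho^t)$ for any $\varrho$ with $\max_k s_{k+1}/s_k<\varrho<1$.

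It follows that $V_t=V(b^{(t)})$ equals $D\Pi+O(\varrho^t)$ in norm. The operator $(D\Pi)^2=D(\Pi D\Pi)$ is diagonal with entries $\pm1$, so $(D\Pi)^4=1$. Four consecutive sweeps therefore multiply to $1+O(\varrho^t)$, and
\begin{equation}\label{U}
U=\lim_{t\to\infty}V_{4t-1}\cdots V_1V_0
\end{equation}
converges geometrically to a unitary. By \eqref{step},
\[
U\cQ(b)U^\dagger=\lim_{t\to\infty}\cQ(b^{(4t)})=\sum_ks_kq_k .
\]
Taking $T=UG^\dagger$ proves Theorem~\ref{thm1}.\qed

\subsection{Exclusons and Cooper pairs}

The operators $q_k=f_k^\dagger\sigma^-_{2k}$ obey $\{q_k,q_l\}=0$ and $\{q_k,q_l^\dagger\}=\delta_{kl}(n_{2k-1}-n_{2k})^2$. So
\[
THT^\dagger=\sum_{k=1}^Ns_k^2\,(n_{2k-1}-n_{2k})^2 .
\]
A singly occupied dimer is an excluson, and a doubly occupied dimer is a Cooper pair.

\begin{corollary}
For all positive couplings,
\[
{\rm Tr}\,\lambda_1^{F_1}\lambda_2^{F_2}e^{-\beta H}
=(1+\lambda_1)^{L-2N}\prod_{k=1}^N\Big(1+\lambda_1\lambda_2+(\lambda_1+\lambda_2)e^{-\beta s_k^2}\Big).
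\]
For even $L$, a given set of levels occupied by $N_1+N_2$ exclusons, with $N_a$ of type $a$, together with $C$ Cooper pairs, has multiplicity $\binom{N_1+N_2}{N_1}\binom{N-N_1-N_2}{C}$.
\end{corollary}

For $b_j=1$ one has $s_k=2\cos\frac{k\pi}{L+1}$, and for even $L$ these are the formulas obtained by Bethe ansatz in \cite{FS07}.

The map also gives the symmetries behind the multiplicities. The $T^\dagger q_kT$ are $N$ independent supercharges, each changing the type of one excluson. The operator $T^\dagger f_k^\dagger\sigma_{2k}^+T$ anticommutes with $Q$ and $Q^\dagger$ and raises both $F_1$ and $F_2$ by one. It creates the $k$-th Cooper pair.

\section{Mapping to free fermions in disguise}\label{sec:ffd}

We now construct a finite circuit, for all staircase models at once.

\begin{theorem}\label{thm2}
Let $\Gamma$ be a connected staircase with $m,n\ge1$ and positive weights.
\begin{enumerate}
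\item[(i)] There is an explicit product $W$ of at most $(m+n)^2$ rotations, each generated by a monomial in the $x_i$ and $y_j$, such that $WXW^\dagger$ and $WYW^\dagger$ are the supercharges of a weighted path together with isolated vertices. In particular, $WH_\Gamma W^\dagger$ is an FFD chain \eqref{FFD}.
\item[(ii)] In a regular representation the eigenvalues of $H_\Gamma$ are $\pm\epsilon_1\pm\dots\pm\epsilon_N$, and all $2^N$ choices of sign have the same multiplicity. Here the $\epsilon_k^2$ are the nonzero eigenvalues of the $m\times m$ matrix
\begin{equation}\label{K}
K_{ii'}=a_i^2\sum_{\ell_{i'}\le j\le r_i}b_j^2 .
\end{equation}
\end{enumerate}
\end{theorem}

We first describe one rotation, then the order in which to apply the rotations, and finally the spectrum.

\subsection{Transformation $W_{uv}$}

For a vertex $v$ on either side, write $z_v$ for its generator, $\mu_v$ for its weight and $\partial v$ for its set of neighbours. Rotations that merge two anticommuting terms are also the tool of \cite{P26}. Here we apply them to the supercharges, and choose them so that the form \eqref{XY} is kept.

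\begin{lemma}\label{move}
Let $u\ne v$ lie on the same side of a bipartite graph $\Gamma$. Suppose that $\partial u\subset\partial v$, and that $\partial v\setminus\partial u$ is empty or a single vertex $w$. Put
\[
\rho=\sqrt{\mu_u^2+\mu_v^2},\qquad \tan\theta=\mu_u/\mu_v,\qquad W_{uv}=\exp\big(\tfrac\theta2z_vz_u\big),
\]
with $0<\theta<\pi/2$. Conjugation by $W_{uv}$ takes $(X,Y)$ to the supercharges of the following weighted graph $\Gamma'$.
\begin{itemize}
\item The vertex $u$ is deleted, and $\mu'_v=\rho$.
\item If $w$ exists, a vertex $w'$ is added on its side, with $\partial w'=\partial w\setminus\{v\}$. The weights are $\mu'_w=\mu_w\mu_v/\rho$ and $\mu'_{w'}=\mu_w\mu_u/\rho$.
\end{itemize}
Regularity is preserved.
\end{lemma}

\begin{proof}
The operator $\omega=z_vz_u$ is anti-Hermitian with $\omega^2=-1$. It anticommutes with $z_u,z_v,z_w$ and commutes with every other generator. Conjugation sends each of these three generators $z$ to $z\cos\theta+\omega z\sin\theta$. Since $\omega z_u=z_v$ and $\omega z_v=-z_u$, we find
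\[
\mu_uz_u+\mu_vz_v\mapsto\rho z_v,\qquad
\mu_wz_w\mapsto\mu'_wz_w+\mu'_{w'}z_{w'},\qquad z_{w'}=\omega z_w .
\]
The operator $z_{w'}$ is Hermitian and squares to $1$. It anticommutes with $z_v$ and $z_w$, and has the same relations as $z_w$ with the other generators of $\Gamma'$.

A product of new generators that includes $z_{w'}$ contains $z_u$ exactly once. Any other product involves only old generators. So regularity is preserved.
\end{proof}

The squared weights change by Lusztig's braid move for totally positive matrices \cite{L94}. In particular no subtraction occurs.

The move has an invariant. Call a vertex set $I$ \emph{matched} if every vertex of $I$ has exactly one neighbour in $I$, so that $I$ spans an induced matching. Define
\begin{equation}\label{P}
P_\Gamma(t)=\sum_{I\ \rm matched}(-t)^{|I|/2}\prod_{v\in I}\mu_v^2 .
\end{equation}

\begin{lemma}\label{inv}
In Lemma~\ref{move}, $P_{\Gamma'}=P_\Gamma$.
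\end{lemma}

\begin{proof}
A matched set cannot contain both $u$ and $v$, since the partner of $u$ is also adjacent to $v$. Likewise it cannot contain both $w$ and $w'$. Sort the matched sets by their intersection with $\{u,v,w\}$ in $\Gamma$ and with $\{v,w,w'\}$ in $\Gamma'$. The nonempty intersections correspond as follows.
\[
\begin{array}{c|c|c}
\Gamma&\Gamma'&\text{weights}\\\hline
\{u\}\text{ or }\{v\}&\{v\}&\mu_u^2+\mu_v^2=\mu_v'^2\\
\{w\}&\{w\}\text{ or }\{w'\}&\mu_w^2=\mu_w'^2+\mu_{w'}'^2\\
\{v,w\}&\{v,w\}&\mu_v^2\mu_w^2=\mu_v'^2\mu_w'^2\\
\{u,w\}&\{v,w'\}&\mu_u^2\mu_w^2=\mu_v'^2\mu_{w'}'^2
\end{array}
\]
Outside these triples, $u$ and $v$ have the same neighbours, and so do $w$ and $w'$. Hence the sets in each row, and also the empty intersections, have the same completions to a matched set. If $w$ does not exist, only the first row occurs.
\end{proof}

\subsection{Order of the rotations}

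Call a graph \emph{layered} if its vertices form ordered sets $\Lambda_0,\Lambda_1,\dots$ with the following properties.
\begin{itemize}
\item $\Lambda_0$ is a single vertex, and edges join consecutive layers only.
\item Each $v\in\Lambda_{k+1}$ has a parent $\pi(v)\in\Lambda_k$, and $\pi$ is nondecreasing.
\item The neighbours of $v$ in $\Lambda_k$ are exactly the vertices $u\ge\pi(v)$.
\end{itemize}

A connected staircase is layered. To see this, let $\ell'_j$ and $r'_j$ be the first and last rows adjacent to $y_j$. These sequences are also nondecreasing. Put $i_{-1}=j_{-1}=0$, $i_0=1$, $j_k=r_{i_k}$ and $i_{k+1}=r'_{j_k}$. Define
\[
\Lambda_{2k}=\{x_i:i_{k-1}<i\le i_k\},\qquad \Lambda_{2k+1}=\{y_j:j_{k-1}<j\le j_k\},
\]
ordered by index. Monotonicity gives
\begin{align*}
j_{k-1}<\ell_i\le j_k\le r_i\le j_{k+1}&\qquad\text{for }x_i\in\Lambda_{2k+2},\\
i_{k-1}<\ell'_j\le i_k\le r'_j\le i_{k+1}&\qquad\text{for }y_j\in\Lambda_{2k+1}.
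\end{align*}
So we can take $\pi(x_i)=y_{\ell_i}$ and $\pi(y_j)=x_{\ell'_j}$. By connectedness the layers contain every vertex.

\begin{proof}[Proof of Theorem~\ref{thm2}(i)]
Call two vertices siblings if they have the same parent. A layered graph without siblings has one vertex in each layer, so it is a path. Otherwise take the deepest layer $\Lambda_k$ that contains siblings, and choose siblings $u<v$ that are consecutive in it.

These two vertices have the same neighbours in $\Lambda_{k-1}$. A vertex of $\Lambda_{k+1}$ is adjacent to $u$ if its parent is at most $u$, and to $v$ if its parent is at most $v$. Hence $\partial u\subset\partial v$, and $\partial v\setminus\partial u$ is the set of children of $v$. By the choice of $k$ there is at most one child $w$. We may therefore apply $W_{uv}$.

The result is again layered, apart from isolated vertices. Delete $u$ and give its children to $v$. If $w$ exists, the neighbours of $w'$ are the vertices after $v$ in $\Lambda_k$ and the neighbours of $w$ in $\Lambda_{k+2}$. There are three cases.
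\begin{enumerate}
\item The vertex $v$ is not last in $\Lambda_k$. Insert $w'$ directly after $w$ in $\Lambda_{k+1}$, with the successor of $v$ as its parent.
\item The vertex $v$ is last in $\Lambda_k$, and $\Lambda_{k+2}$ is not empty. Then $w$ is last in $\Lambda_{k+1}$, so $\partial w'=\Lambda_{k+2}$. Insert $w'$ at the start of $\Lambda_{k+3}$, with the first vertex of $\Lambda_{k+2}$ as its parent.
\item The vertex $v$ is last in $\Lambda_k$, and $\Lambda_{k+2}$ is empty. Then $w'$ is isolated and we set it aside. It does not enter the Hamiltonian, and later rotations do not affect it.
\end{enumerate}
In the first two cases $w'$ has no children, and the layered rules give it exactly the required neighbours.

It remains to count the steps. The layers never hold more than $m+n$ vertices, so every layer index is below $m+n$. Give a vertex of $\Lambda_k$ the positive score $m+n-k$. Each step removes a vertex from some layer and adds at most one vertex to a deeper layer, so it lowers the total score. The initial total is at most $(m+n)^2$, which bounds the number of steps.
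\end{proof}

\subsection{The spectrum}

We use Fendley's theorem \cite{F19} (see also \cite{ECF21}), which states the following. In the spin representation $h_k=\sigma^z_k\sigma^z_{k+1}\sigma^x_{k+2}$, the chain \eqref{FFD} has the eigenvalues $\pm\epsilon_1\pm\dots\pm\epsilon_N$, with equal multiplicity for all choices of sign. The $\epsilon_k>0$ are given by
\begin{equation}\label{fendley}
\prod_k(1-t\epsilon_k^2)=\sum_{A}(-t)^{|A|}\prod_{k\in A}g_k^2,
\end{equation}
where $A$ runs over the subsets of $\{1,\dots,M\}$ whose elements differ by at least $3$.

\begin{proof}[Proof of Theorem~\ref{thm2}(ii)]
The final representation is regular by Lemma~\ref{move}. So every nonempty product of distinct $h_k$ is traceless, as it is in the spin representation. All normalised traces of powers of the Hamiltonian then agree in the two representations. Hence so do the eigenvalues and their relative multiplicities. The right side of \eqref{fendley} is the polynomial \eqref{P} of the path, which equals $P_\Gamma(t)$ by Lemma~\ref{inv}.

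We must still show that $P_\Gamma(t)=\det(1-tK)$. Write
\[
K={\rm diag}(a^2)\,\Theta\,{\rm diag}(b^2)\,\Theta',\qquad
\Theta_{ij}=[\,j\le r_i\,],\qquad \Theta'_{ji}=[\,\ell_i\le j\,],
\]
where $[\cdot]$ is $1$ if the statement holds and $0$ otherwise. The Cauchy--Binet formula gives
\[
\det(1-tK)=\sum_{|I|=|I'|}(-t)^{|I|}\det\Theta_{II'}\,\det\Theta'_{I'I}\prod_{i\in I}a_i^2\prod_{j\in I'}b_j^2 .
\]
Let $I=\{i_1<i_2<\cdots\}$ and $I'=\{j_1<j_2<\cdots\}$. The rows of $\Theta_{II'}$ are indicators of initial segments of nondecreasing length. Its determinant is $1$ if these lengths are $1,2,\dots$, that is, if $j_k\le r_{i_k}<j_{k+1}$ for all $k$, and is $0$ otherwise. In the same way $\det\Theta'_{I'I}$ is $1$ if $j_{k-1}<\ell_{i_k}\le j_k$ for all $k$, and is $0$ otherwise. Conditions involving a missing index are omitted.

Both conditions hold exactly when each $x_{i_k}$ is adjacent to $y_{j_k}$ and to no other chosen column. Every matched set has this form. Indeed, if $x_i\sim y_j$ and $x_{i'}\sim y_{j'}$ with $i<i'$ and $j'<j$, then $\ell_i\le\ell_{i'}\le j'<j\le r_i$, so also $x_i\sim y_{j'}$.
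\end{proof}

Pozsgay \cite{P26} shows that, in any representation and for any real couplings, $O(M^2)$ rotations $\exp(\frac\theta2h_kh_{k+1})$ bring \eqref{FFD} to a sum of commuting terms. We can append his circuit to ours.

\begin{corollary}
The FGNR chain, the Fendley--Pozsgay chain and all the chains $H_p$ are brought exactly to a sum of commuting Pauli strings by $O(L^2)$ Pauli rotations. The same holds for the FS chain, after the change of basis of Section~\ref{sec:G}.
\end{corollary}

\subsection{Longer-range FGNR chains}

For the band we have $\Theta'=\Theta$ with $\Theta_{ij}=[\,j\le i+p\,]$. The one-particle energies of $H_p$ are thus the square roots of the nonzero eigenvalues of ${\rm diag}(a^2)\,\Theta\,{\rm diag}(b^2)\,\Theta$. At $a_j=b_j$ this matrix is a square, and the answer simplifies.

\begin{theorem}\label{thm3}
Let $p\ge1$, $L=n+p$ and $N=\lceil n/(p+1)\rceil$. Define
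\begin{equation}\label{AP}
\cP_k(t)=\cP_{k-1}(t)-t\,b_k^2\,\cP_{k-p-1}(t),\qquad \cP_k=1\quad(k\le0).
\end{equation}
Then $\cP_n(t)=\prod_{k=1}^N(1-t\epsilon_k)$ with all $\epsilon_k>0$. The eigenvalues of $S_p^2$ are $\sum_k\nu_k\epsilon_k$ with $\nu_k\in\{0,1\}$, and each choice of the $\nu_k$ has multiplicity $2^{L-N}$. In particular there are exactly $2^{L-N}$ ground states, all of zero energy.
\end{theorem}

\begin{proof}
Put $B={\rm diag}(b^2)\,\Theta$, so that $K=B^2$. By the computation of minors above, $\det\Theta_{II}$ is $1$ if the elements of $I$ differ by more than $p$, and is $0$ otherwise. Hence $\det(1-tB)=\cP_n(t)$, and this polynomial has degree $N$. Theorem~\ref{thm2} gives
\[
\cP_n(t)\cP_n(-t)=\prod_k(1-t^2\epsilon_k^2).
\]
Since $\cP_n(t)>0$ for $t\le0$, we obtain $\cP_n(t)=\prod_k(1-t\epsilon_k)$. The linear coefficient gives $\sum_k\epsilon_k=\sum_jb_j^2$. Therefore $S_p^2=\frac12\sum_jb_j^2+\frac12H_p$ has the eigenvalues $\frac12\sum_k(\epsilon_k\pm\epsilon_k)$.
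\end{proof}

For $p=1$ we get $\epsilon_k=s_k^2$, in agreement with Theorem~\ref{thm1}. For general $p$, \eqref{AP} is the recursion of Alcaraz and Pimenta \cite{AP20}, and our $\epsilon_k$ are the \emph{squares} of their one-particle energies. Their dynamical exponent $(p+1)/2$ for uniform couplings therefore becomes $p+1$ for $S_p^2$.

\subsection{Examples}

Take the uniform FS or FGNR chain with $L=4$. The sweeps \eqref{qd} change $(b_1^2,b_2^2,b_3^2)$ as
\[
(1,1,1)\to\big(2,\tfrac12,\tfrac12\big)\to\big(\tfrac52,\tfrac1{10},\tfrac25\big)\to\big(\tfrac{13}5,\tfrac1{65},\tfrac5{13}\big)\to\cdots\to\Big(\tfrac{3+\sqrt5}2,0,\tfrac{3-\sqrt5}2\Big).
\]
For the finite circuit the layers are $\{x_1\},\{y_1,y_2\},\{x_2,x_3\},\{y_3\}$. The rotation $W_{y_1y_2}$ merges $y_1$ into $y_2$ and splits off $x_3'$. Then $W_{x_2x_3}$ merges $x_2$ into $x_3$. We are left with the path $x_1,y_2,x_3,y_3,x_3'$, with squared weights $1,2,\frac32,1,\frac12$. The FFD couplings are $g_k^2=2,3,\frac32,\frac12$, so $P_\Gamma=1-7t+t^2$. Again $\epsilon_k=(3\pm\sqrt5)/2$.

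For $p=2$, $n=4$ and $b_j=1$ we have $\cP_4=1-4t+t^2$. On six sites $S_2^2$ then has the eigenvalues $0$, $2-\sqrt3$, $2+\sqrt3$ and $4$, each $16$ times.

Some condition on $\Gamma$ is needed in Theorem~\ref{thm2}. Take the tree with three legs of length two, with unit weights and in a regular representation. The three outer terms commute. The sum of the three inner terms squares to $3$ and anticommutes with each outer term. So $H_\Gamma$ has the eigenvalues $\pm2\sqrt3$, each on a fraction $\frac18$ of the space, and $\pm2$, each on a fraction $\frac38$. A free spectrum with these multiplicities would have three equal energies and levels in the ratio $3:1$, which is not the case here.

\section{Conclusion}

The equivalence between the FS and FGNR chains extends to free models. Both chains are unitarily equivalent, with their supersymmetry and particle numbers, to independent dimers. They also belong to a family of supersymmetric models, one for each skew Young diagram, all of which a finite circuit maps to the FFD chain.

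The two maps have different strengths. The first keeps $F_1$ and $F_2$ but is an infinite product. The second is finite, but its gates do not conserve particle number and need not be geometrically local. We do not know a finite circuit of polynomial size that achieves \eqref{dimer} exactly. Both constructions start from an end of the chain, so neither applies to periodic boundary conditions. It also remains open to determine all bipartite graphs for which $H_\Gamma$ is free.

\end{document}
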